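\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\K{\mathbb{K}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\e{\varepsilon}
\def\cS{\mathcal{S}}
\def\cE{\mathcal{E}}
\def\cT{\mathcal{T}}
\def\cF{\mathcal{F}}
\renewcommand\P{\mathbb P}
\DeclareMathOperator{\Sev}{Sev}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Log}{Log}

\begin{document}

\title{Multi-nodal tropical hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study hypersurfaces of any dimension with prescribed support and several
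nodes. For almost all supports of a given cardinality, we show that all the
singular points of a tropical hypersurface lift simultaneously, and we compute
the tropical Severi varieties and the Severi degrees asymptotically in terms of
the secondary polytope. We also bound the number of singular points of every
hypersurface with such a support.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

The tropical geometry of hypersurfaces with one singular point is well
understood. Let $A\subset\Z^d$ be a set of $n$ exponents. The singular
polynomials with support $A$ lie on the $A$-discriminant \cite{GKZ}, whose
tropicalization was computed in \cite{DFS}. Dickenstein and Tabera \cite{DT}
found a combinatorial test for a point of a tropical hypersurface to lift to a
singular point. They also observed that two points may pass this test although
no single lift is singular over both \cite[Example~2.10]{DT}. The question of
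which tropical hypersurfaces lift with $\delta$ nodes, and in how many ways,
asks for the tropicalization of the Severi variety $\Sev_\delta(A)$ of
$\delta$-nodal hypersurfaces (see Definition~\ref{def:severi}).

When $d=2$ and $A$ consists of all the lattice points of a polygon, the
enumerative part of this question is answered by Mikhalkin's correspondence
theorem \cite{Mik,Shu}. The relation with the secondary fan is studied in
\cite{Katz,Yang}. For $\delta=2$, Esterov \cite{Est} computed the tropical
Severi variety under hypotheses on $A$, and Dickenstein, Herrero and Tabera
\cite{DHT} listed its cones for dense univariate polynomials. Some of these
cones come from congruences among the exponents and do not belong to the
secondary fan. For $d\geq 3$ and dense supports of growing degree, the leading
term of $\deg\Sev_\delta(A)$ is obtained tropically in \cite{MMSS,Sin} from
nodes that lie far apart on the tropical hypersurface. Nodes that do not lie
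apart are the obstacle to a complete count \cite{BG}.

We treat all dimensions and all numbers of nodes up to the expected maximum
$m=n-d-1$, for sparse supports. That is, $n$ is fixed and the exponents range
over a box $[-D,D]^d$ with $D\to\infty$. Let $\Sigma(A)$ be the secondary
polytope of $A$ and let $S$ be the standard simplex of dimension $n-1$. Our main
result, Theorem~\ref{teo:main}, states that for almost all $A$ and all
$1\leq\delta\leq m$,
\[
\deg\Sev_\delta(A)=\big(1+O(D^{-1/(2n)})\big)\,\frac{1}{\delta!}
\MV(\underbrace{\Sigma(A),\dots,\Sigma(A)}_{\delta},
\underbrace{S,\dots,S}_{n-1-\delta}).
\]
Moreover, the tropical Severi variety contains every cone of codimension $\delta$
of the secondary fan, and its weight there is the volume of the dual face of
$\Sigma(A)$, with the same relative error. This volume is a product over the
vertices of the tropical hypersurface, up to a lattice index. So we get an
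asymptotic correspondence theorem in which any number of nodes may share a
vertex. In particular, \emph{the volume of the secondary polytope counts
asymptotically the hypersurfaces with $n$ monomials and $n-d-1$ nodes}, up to
scaling the variables.

Two further statements hold for almost all $A$. Every tropical hypersurface with
support $A$ has one lift that is singular over all of its singular points, with
$|\sigma|-d-1$ nodes over the vertex dual to each marked cell $\sigma$
(Theorem~\ref{teo:lifting}). In the opposite direction, every nonzero
polynomial with support in $A$ has only $O(D^\e)$ singular points in the torus,
although its Newton polytope has volume of order $D^d$
(Theorem~\ref{teo:few}). For comparison, multiple roots of sparse univariate
polynomials with fixed coefficients are described in \cite{ASZ}.

A $\delta$-nodal hypersurface is a point where $\delta$ branches of the
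discriminant cross. If we could move these branches independently by the torus,
Bernstein's theorem would count the crossings. We show that the count hardly
changes when the branches are not moved at all. The resulting estimate
(Theorem~\ref{teo:count}) is valid for every non defective $A$, and it is useful
whenever the exponents satisfy no short integer relation. The mechanism is the
equidistribution of arguments of roots of sparse systems, which goes back to
Khovanskii \cite{Kho}; Dill and Gallinaro \cite{DG} use a related idea to prove
that certain intersections with subtori are nonempty. To rule out unwanted
singular points we combine the theorems of Pila--Wilkie \cite{PW} and Ax
\cite{Ax}, in the manner of Pila and Zannier \cite{PZ}.

Our formulas are asymptotic, not exact. We bound the contribution of the cones
outside the secondary fan but do not describe them, and we count only
hypersurfaces whose nodes impose independent conditions. For dense supports our
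method gives only an upper bound.

\section{Counting nodes through the Horn--Kapranov map}\label{sec:count}

Let $A\subset\Z^d$ be a set of $n\geq d+2$ points which generates $\Z^d$ as an
affine lattice, and put $m=n-d-1$. Write $\tilde a=(1,a)$ and
\[
U=\Big\{b\in\R^A:\sum_{a\in A} b_a\tilde a=0\Big\},\qquad L=U\otimes\C,\qquad
\Lambda=U\cap\Z^A .
\]
We denote by $\lambda=\lambda(A)$ the length of a shortest nonzero vector of
$\Lambda$, by $\|\Lambda\|$ its covolume, and by $\Lambda^*\subset U$ the dual
lattice. Since $\|\Lambda\|^2$ is the sum of the squares of the maximal minors of
the matrix $(\tilde a)_{a\in A}$, the covolume is comparable to the normalized
volume $\Vol(A)$ of the convex hull of $A$. The letter $C$ and all implied
constants depend only on $n$, and on $\e$ where it appears. For a lattice
polytope $\Phi$, we write $\vol(\Phi)$ for its volume in its affine span,
normalized so that a fundamental cell of the lattice has volume one.

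We identify the polynomials $F=\sum c_ax^a$ with support $A$, up to a scalar,
with the points $c$ of the torus $G=(\C^*)^A/\C^*\subset\P^{n-1}$. The kernel of
the natural map
\[
\pi:G\longrightarrow Q=\mathrm{Hom}(\Lambda,\C^*)
\]
is the subtorus $T_A=\{(x^a)_{a\in A}\}\simeq(\C^*)^d$. Let $H=\P(L)\cap G$. The
restriction $h:H\to Q$ of $\pi$ is the Horn--Kapranov map. We say that $A$ is
\emph{non defective} if its discriminant $\Delta_A$ is not constant. In this case
$h$ is birational onto the image in $Q$ of $\{\Delta_A=0\}$ \cite{Kap}.

Singular points are always taken in the torus $(\C^*)^d$, and a \emph{node} is a
singular point with nondegenerate Hessian. Points $x_1,\dots,x_\delta$ are
\emph{independent} if the vectors $(x_i^a)_{a\in A}$ are linearly independent.
The following lemma is standard.

\begin{lemma}\label{lem:horn}
The map $x\mapsto z=(c_ax^a)_{a\in A}$ is a bijection from the singular points of
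$F$ to $h^{-1}(\pi(c))$. The point $x$ is a node if and only if $dh$ is injective
at $z$. In this case the image of $dh$ is the hyperplane annihilated by $z$,
where we identify $L$ with the cotangent space of $Q$.
\end{lemma}

\begin{proof}
The polynomial $F$ and its Euler derivatives $x_k\partial F/\partial x_k$ vanish
at $x$ exactly when $z\in L$. This gives the bijection. In logarithmic
coordinates, the tangent space of $H$ at $z$ is
$\{v:\sum z_av_a\tilde a=0\}$, modulo constant vectors, and the kernel of $d\pi$
consists of the vectors $v_a=\langle u,a\rangle$. Such a vector is tangent to $H$
if and only if $u$ is in the kernel of $\sum z_a\,aa^t$, which is the Hessian of
$F$ at $x$ in logarithmic coordinates. Finally, $\sum z_av_a=0$ on the tangent
space of $H$, and $\dim H=\dim Q-1$.
\end{proof}

\begin{definition}\label{def:severi}
Let $1\leq\delta\leq m$. A \emph{$\delta$-marked polynomial} is a point of $G$
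together with a set of $\delta$ independent nodes. By Lemma~\ref{lem:horn}, these
form a smooth variety, immersed in $G$ with codimension $\delta$. Let
$\cS_\delta(A)$ be its push-forward to $G$, as a cycle. We write
\[
\cS_\delta(A)=\Sev_\delta(A)+\cE_\delta(A),
\]
where the \emph{Severi variety} $\Sev_\delta(A)$ collects the components whose
general member has exactly $\delta$ singular points.
\end{definition}

Thus $\Sev_\delta(A)$ is reduced. Its degree is the number of hypersurfaces, in a
general linear system of dimension $\delta$, whose singular locus consists of
$\delta$ independent nodes. If $A$ is non defective and $N_A$ is the Newton
polytope of $\Delta_A$, we set
\[
\mu_\delta(A)=\frac1{\delta!}\MV(\underbrace{N_A,\dots,N_A}_{\delta},
\underbrace{S,\dots,S}_{n-1-\delta}),\qquad\text{where }\MV(S,\dots,S)=1 .
\]

We now turn marked polynomials into lattice points. Let $W\subset\P^{n-1}$ be a
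linear space of dimension $\delta$ that meets $G$. Consider the map between
varieties of dimension $m\delta$
\[
\Psi:X=(W\cap G)\times H^\delta\longrightarrow Q^\delta,\qquad
\xi=(c,z^1,\dots,z^\delta)\longmapsto\big(\pi(z^i/c)\big)_{i=1}^\delta .
\]
Let $\pr:\C^A\to L$ be the complexification of the orthogonal projection onto
$U$. For $w\in G$ put
\[
\theta(w)=\frac{1}{2\pi\sqrt{-1}}\,\pr\Log w ,
\]
where we scale $w$ to have first coordinate $1$ and take principal logarithms.
If we identify $Q$ with $L/\Lambda^*$, then $\pi(w)$ is the class of $\theta(w)$.
So $\Psi(\xi)$ is the class of
$\Theta(\xi)=(\theta(z^i/c))_i\in L^\delta$. The real parts of $\theta$ and
$\Theta$ are bounded by $C$. We call $\xi$ \emph{regular} if the local
holomorphic branches of $\Theta$ have invertible differential at $\xi$.

The objects $U$, $H$, $X$, $\Theta$ and the notion of regular point make sense for
real configurations $A\subset\R^d$ as well. They form families, with parameters
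$A$ and $W$, which are definable in the o-minimal structure
$\R_{\mathrm{an},\exp}$. The word \emph{definable} will refer to this structure,
which has analytic cell decomposition \cite{DM}.

\begin{lemma}\label{lem:lattice}
Let $Y\subset U^\delta$ run over a definable family of uniformly bounded sets.
For every integral $A$ and every $y\in U^\delta$,
\[
\Big|\,\#\big(Y\cap(y+(\Lambda^*)^\delta)\big)-\|\Lambda\|^\delta\,|Y|\,\Big|
=O\big(\|\Lambda\|^\delta/\lambda\big),
\]
where $|Y|$ is the Euclidean volume in $U^\delta$ and the implied constant
depends only on the family.
\end{lemma}

\begin{proof}
Add $y$ and an orthonormal basis of $U$ to the parameters. Let
$\nu_1\leq\dots\leq\nu_{m\delta}$ be the successive minima of
$(\Lambda^*)^\delta$. By \cite[Theorem~1.3]{BW}, the left side is
$O(\sum_{j<m\delta}V_j/(\nu_1\cdots\nu_j))$, where $V_j$ is the sum of the
volumes of the $j$-dimensional coordinate projections of $Y$. The $V_j$ are
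bounded. Minkowski's second theorem gives
$\nu_1\cdots\nu_{m\delta}\geq\|\Lambda\|^{-\delta}/C$, and Mahler's transference
theorem gives $\nu_{m\delta}\leq C/\lambda\leq C$. The estimate follows.
\end{proof}

\begin{theorem}\label{teo:count}
For every non defective $A$ and $1\leq\delta\leq m$,
\[
0\ \leq\ \mu_\delta(A)-\deg\cS_\delta(A)\ \leq\ C\,\frac{\Vol(A)^\delta}{\lambda(A)} .
\]
\end{theorem}

\begin{proof}
Take $W$ general. By Lemma~\ref{lem:horn}, a point of $\Psi^{-1}(1)$ is a
polynomial $c\in W$ with an ordered list of $\delta$ singular points. It is
regular if and only if these points are nodes and the covectors
$z^1,\dots,z^\delta$ are linearly independent on the tangent space of $W$. This
says that we have a marked polynomial at which the variety of marked polynomials
is transversal to $W$. Hence $\Psi^{-1}(1)$ has exactly
$\delta!\deg\cS_\delta(A)$ regular points.

Since $h$ is birational, a general fiber of $\Psi$ is in bijection with the
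intersection of $W$ with $\delta$ general translates of $\{\Delta_A=0\}$ in $G$.
General translates satisfy the genericity condition of Bernstein's theorem, so
$\deg\Psi=\delta!\,\mu_\delta(A)$. No fiber has more than $\deg\Psi$ regular
points, which proves the first inequality.

For real $y\in U^\delta$, let $\varphi(y)$ be the number of regular $\xi$ with
$\Theta(\xi)=y$. These sets of points are discrete and form a definable family,
so $\varphi\leq C$. The number of regular points of $\Psi$ over the class of $y$
is the sum of $\varphi$ over $y+(\Lambda^*)^\delta$. By Lemma~\ref{lem:lattice},
applied to the sets $\{\varphi\geq k\}$ for $k\geq1$, any two of these sums differ
by at most $C\|\Lambda\|^\delta/\lambda$. For $y=0$ the sum is
$\delta!\deg\cS_\delta(A)$. The compact torus $(U/\Lambda^*)^\delta$ is Zariski
dense in $Q^\delta$, so for some $y$ the sum is $\deg\Psi$.
\end{proof}

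When $\delta=m$ there are finitely many $T_A$-orbits of marked polynomials. Let
$r(A)$ be their number.

\begin{corollary}\label{cor:rigid}
If $\dim N_A=m$, then
$0\leq\vol(N_A)-r(A)\leq C\Vol(A)^{m-1}/\lambda(A)$.
\end{corollary}

\begin{proof}
Every coset of $T_A$ has degree $\Vol(A)$, and $m$ general translates of
$\{\Delta_A=0\}$ meet in $m!\vol(N_A)$ cosets. So
$\deg\cS_m(A)=r(A)\Vol(A)$ and $\mu_m(A)=\vol(N_A)\Vol(A)$.
\end{proof}

\section{Marked subdivisions and simultaneous lifting}\label{sec:lifting}

Let $\K$ be the field of Hahn series over $\C$ in a variable $t$, with value
group $\R$. We use the minimum convention and write $\cT(\cdot)$ for
tropicalization. A tropical polynomial $f=\bigoplus_{a\in A}p_a\odot w^a$ induces
a coherent marked subdivision of $A$. Each maximal cell $\sigma\subseteq A$ is the
set of exponents where the minimum is attained at a vertex $q_\sigma$ of
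$\cT(f)$.

For a subset $\sigma\subseteq A$ of full dimension, we put
$m_\sigma=|\sigma|-d-1$ and we let $i(\sigma)$ be the index of the affine lattice
that it generates. The objects $U_\sigma\subseteq U$, $\Lambda_\sigma$,
$Q_\sigma$, $N_\sigma$ and $r(\sigma)$ are defined as in
Section~\ref{sec:count}, with respect to this lattice. The secondary polytope
$\Sigma(\sigma)$ is always computed with respect to $\Z^d$.

\begin{definition}
Fix $d$ and $n\geq d+2$. A property holds for \emph{almost all $A$} if, among the
$n$-tuples of points of $\Z^d\cap[-D,D]^d$ that generate $\Z^d$ affinely, it
fails for only $o(D^{dn})$ as $D\to\infty$.
\end{definition}

The generating tuples are a positive proportion of all tuples, so the exceptions
have density zero among them. We will often use that a definable subset of
$\R^{dn}$ containing no point with algebraically independent coordinates misses
almost all $A$. Indeed, it has empty interior, so each of its cells injects into
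a coordinate hyperplane and contains $O(D^{dn-1})$ lattice points of the box.

\begin{lemma}\label{lem:generic}
Let $\e>0$. Almost all $A$ have the following properties.
\begin{itemize}
\item[i)] Any $d+1$ points of $A$ are affinely independent.
\item[ii)] For every coherent marked subdivision of $A$, the sum of the spaces
$U_\sigma$ over the maximal cells is direct.
\item[iii)] $\lambda(A)\geq D^{1/n}$.
\item[iv)] If $\sigma\subseteq A$ and $m_\sigma\geq1$, then every face of
$\Sigma(\sigma)$ of dimension $k\geq1$ has Euclidean volume at least $D^{dk-\e}$.
\item[v)] If $\sigma\subseteq A$ and $m_\sigma\geq1$, then $i(\sigma)\leq D^\e$.
\end{itemize}
\end{lemma}

\begin{proof}
Item i) is clear. Item ii) is a semialgebraic condition, so we may assume that the
coordinates of $A$ are algebraically independent. Consider the linear equations
$p_a=\phi_\sigma(a)$, one for each incidence $a\in\sigma$, in the unknown heights
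$p_a$ and affine functions $\phi_\sigma$. A dependence among them is the same as
a family of vectors $b_\sigma\in U_\sigma$ with sum zero. Whiteley \cite{Whi}
proved that a set of these equations is independent if and only if each nonempty
subset, involving $v$ points and $s$ cells, has at most $v+(d+1)(s-1)$ elements.
Hence a minimal dependent set has rank at least $v+(d+1)(s-1)$. Its solution
space has dimension at most $d+1$, so in every solution the $s$ functions
$\phi_\sigma$ coincide. But $s\geq2$, and the heights inducing the subdivision
give different functions on different cells. So there is no dependent set.

For iii), there are $O(D^{(n-1)/n})$ nonzero integer vectors of sum zero and
length less than $D^{1/n}$, and each lies in $\Lambda$ for a proportion at most
$1/D$ of the tuples. For iv), the least volume of such a $k$-face is a positive
semialgebraic function on the real configurations satisfying i), homogeneous of
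degree $dk$. The subset of the unit box where it is less than $\eta$ is
semialgebraic, with measure tending to zero with $\eta$. This gives the claim.

For v), the index $i(\sigma)$ divides two maximal minors of
$(\tilde a)_{a\in\sigma}$, which are coprime polynomials in the coordinates. By
Ekedahl's sieve \cite{Eke}, the upper density of the tuples for which their values
share a prime factor greater than $M$ tends to zero as $M\to\infty$. For each of
the remaining primes $\ell$, the density of the tuples for which $\ell^k$ divides
the first minor tends to zero as $k\to\infty$.
\end{proof}

Assume i) and ii). The proper faces of any $\sigma\subseteq A$ with
$m_\sigma\geq1$ are simplices without further points of $\sigma$. So the principal
determinant of $\sigma$ is its discriminant times a monomial, and
\cite[Ch.~10, Theorems~1.2 and~1.4]{GKZ} give, up to translations,
\[
\Sigma(\sigma)=i(\sigma)N_\sigma,\qquad\text{in particular}\quad\Sigma(A)=N_A .
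\]
Thus $\sigma$ is non defective and $\dim N_\sigma=m_\sigma$. Let $\tau$ be the cone
of the secondary fan given by a subdivision. In what follows, $\sigma$ runs over
its maximal cells with $m_\sigma\geq1$. The face $\Phi_\tau$ of $\Sigma(A)$ dual to
$\tau$ is a translate of the sum of the polytopes $\Sigma(\sigma)$
\cite[Ch.~7]{GKZ}. By ii), $\tau$ has codimension $\sum m_\sigma$ and
\begin{equation}\label{eq:product}
\vol(\Phi_\tau)=\Big[\Lambda_\tau:\bigoplus_\sigma\Lambda_\sigma\Big]\,
\prod_\sigma i(\sigma)^{m_\sigma}\vol(N_\sigma),
\qquad\Lambda_\tau=\Z^A\cap\bigoplus_\sigma U_\sigma .
\end{equation}
For $J\subset A$ with $|J|=\operatorname{codim}\tau$, let $\iota_J(\tau)$ be the
absolute value of the determinant of the projection $\Lambda_\tau\to\Z^J$. It is
the tropical intersection multiplicity of $\tau$, with weight one, and a translate
of $\R^J$.

\begin{proposition}\label{prop:patch}
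Assume i) and ii), and let $\tau$ have codimension $\delta\geq1$. Suppose that
$r(\sigma)\geq1$ for all $\sigma$. Then every $p$ in the relative interior of
$\tau$ is the valuation of a $\delta$-marked polynomial over $\K$ with $m_\sigma$
marked nodes of valuation $q_\sigma$, for each $\sigma$. At a general point of
$\tau$, the weight of $\cT(\cS_\delta(A))$ is at least
\[
\vol(\Phi_\tau)\prod_\sigma\frac{r(\sigma)}{\vol(N_\sigma)} .
\]
\end{proposition}

\begin{proof}
This is a patchworking argument, as in \cite{Shu}. Choose $J$ with
$\iota_J(\tau)\neq0$. We look for $F=\sum c_at^{p_a}x^a$, with $c_a=1$ for
$a\notin J$, and for singular points $t^{q_\sigma}x_{\sigma,j}$ with
$1\leq j\leq m_\sigma$. The unknowns are the $c_a$ with $a\in J$ and the
$x_{\sigma,j}$, all of valuation zero. The vanishing of $F$ and of its Euler
derivatives at these points is a square system of $\delta(d+1)$ equations. After
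dividing by $t^{f(q_\sigma)}$, its reduction to the residue field says that
$x_{\sigma,j}$ is a singular point of $\sum_{a\in\sigma}c_ax^a$.

We count solutions of the reduced system. For each $\sigma$, choose one of the
$r(\sigma)$ orbits of $m_\sigma$-marked polynomials. This fixes a point of
$\prod Q_\sigma$. The map $(\C^*)^J\to\prod Q_\sigma$ is an isogeny of degree
$\iota_J(\tau)[\Lambda_\tau:\bigoplus\Lambda_\sigma]$, and each marked node of the
cell $\sigma$ has $i(\sigma)$ preimages in $(\C^*)^d$. Up to reordering the nodes,
we get
\begin{equation}\label{eq:solutions}
\iota_J(\tau)\Big[\Lambda_\tau:\bigoplus_\sigma\Lambda_\sigma\Big]
\prod_\sigma i(\sigma)^{m_\sigma}r(\sigma)
\end{equation}
solutions.

At each of them the Jacobian matrix is block triangular. The diagonal blocks are
the Hessians at the nodes, and the matrix formed by the $J$-coordinates of the
$\delta$ vectors $(c_ax_{\sigma,j}^a)_{a\in\sigma}$. By ii) these vectors are a
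basis of $\Lambda_\tau\otimes\C$, so all the blocks are invertible. By Hensel's
lemma each solution lifts to $\K$, and the lifted points are independent nodes.

In particular $\tau\subseteq\cT(\cS_\delta(A))$. For general $p\in\tau$, the space
$p+\R^J$ meets this tropical cycle transversally at $p$. The number of
intersection points with valuation $p$ of $\cS_\delta(A)$ and the family of
polynomials $F$ above, with multiplicities, is then the weight at $p$ times
$\iota_J(\tau)$ \cite{OP}. This number is at least \eqref{eq:solutions}, and we
conclude by \eqref{eq:product}.
\end{proof}

\begin{lemma}\label{lem:ratio}
If $A$ satisfies i) and iv), then $r(\sigma)/\vol(N_\sigma)\geq1-CD^\e/\lambda(A)$
for all $\sigma\subseteq A$ with $m_\sigma\geq1$.
\end{lemma}

\begin{proof}
Both $\|\Lambda_\sigma\|$ and the volume of $\sigma$ in its own lattice are at
most $CD^d/i(\sigma)$. By iv),
\[
\vol(N_\sigma)\geq\frac{D^{dm_\sigma-\e}}{i(\sigma)^{m_\sigma}\|\Lambda_\sigma\|}
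\geq\frac{D^{-\e}}{C}\Big(\frac{D^d}{i(\sigma)}\Big)^{m_\sigma-1}.
\]
Now apply Corollary~\ref{cor:rigid} to $\sigma$, and note that
$\lambda(\sigma)\geq\lambda(A)$.
\end{proof}

\begin{theorem}\label{teo:lifting}
For almost all $A$, every tropical polynomial $f$ with support $A$ has a lift $F$
over $\K$ such that each singular point of $\cT(f)$ is the valuation of a node of
$F$. More precisely, the singular points of $\cT(f)$ are the vertices $q_\sigma$
with $|\sigma|\geq d+2$, and $F$ can be chosen with at least $|\sigma|-d-1$ nodes
of valuation $q_\sigma$ for all $\sigma$ at once.
\end{theorem}

\begin{proof}
By i), a cell is a pyramid if and only if it has at most $d+1$ points. So the
description of the singular points is \cite[Theorem~3.4]{DT}. Take $\e<1/n$. By
iii) and Lemma~\ref{lem:ratio}, all $r(\sigma)$ are positive for large $D$, and
Proposition~\ref{prop:patch} applies.
\end{proof}

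Some hypothesis on $A$ is needed. The support in \cite[Example~2.10]{DT}, for which
simultaneous lifting fails, contains collinear triples.

\section{Hypersurfaces with extra singular points}\label{sec:extra}

In this section we show that the cycle $\cE_\delta(A)$ is small. We use two
results.

The first is Ax's theorem \cite[Theorem~3]{Ax}. Let $y_1,\dots,y_k$ be holomorphic
functions on a ball, linearly independent over $\Q$ modulo constants. Then the
transcendence degree of $\C(y_1,\dots,y_k,e^{y_1},\dots,e^{y_k})$ over $\C$ is at
least $k$ plus the rank of their Jacobian matrix.

The second is the Pila--Wilkie theorem in the form \cite[Theorem~3.6]{Pil}. A
\emph{block} is a connected definable set which is an open subset of a smooth
semialgebraic set; points are blocks. Given a definable family of sets $Y$ and
$\e>0$, there are finitely many definable families of blocks with the following
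property. For each $Y$, the rational points of $Y$ of height at most $T$ are
covered by $O(T^\e)$ of these blocks, all contained in $Y$. The implied constant
depends only on $\e$ and the family. Since
$\Lambda^*\subseteq\|\Lambda\|^{-2}\Z^A$, the points of $\Lambda^*$ of norm at most
$C$ are rational points of height $O(D^{2d})$.

Let $\Q^A_0$ and $\R^A_0$ be the spaces of vectors with sum zero. If the
coordinates of a real configuration $A$ are algebraically independent, then $U$ is
a generic point over $\Q$ of the Grassmannian of $m$-planes in $\R^A_0$. In
particular, for every subspace $R\subseteq\Q^A_0$ of dimension $r$,
\begin{equation}\label{eq:codim}
\dim\ \R^A_0/(U+R_\R)=\max(0,d-r).
\end{equation}
For $J\subset A$ with $|J|=\delta$ and $\gamma\in(\C^*)^{A-J}$, let $W_{J,\gamma}$
be the linear space spanned by $\gamma$ and the coordinate vectors indexed by $J$.
The $c_a$ with $a\in J$ are coordinates on $W_{J,\gamma}\cap G$, the other $c_a$
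being constant.

\begin{lemma}\label{lem:ax}
Let the coordinates of $A\subset\R^d$ be algebraically independent, with $m\geq2$,
and let $W=W_{J,\gamma}$. Let $z'$ be a holomorphic map from a ball in $X$ to $H$.
Suppose that the coordinates of $\pr\log(z'/c)$ are algebraic over the field
generated by $\C$ and the coordinates of $\pr\log(z^i/c)$, $1\leq i\leq\delta$.
Then $z'=z^j$ for some $j$.
\end{lemma}

\begin{proof}
Scale all vectors so that one fixed coordinate outside $J$ equals $1$. We call
\emph{basic} the logarithms of the other coordinates of the $z^i$ and of the $c_a$
with $a\in J$. The coordinate functions on $L$ are pairwise non proportional, so
the basic logarithms are linearly independent over $\Q$ modulo constants. Let
$\cF$ be the field generated over $\C$ by them and their exponentials. By Ax's
theorem they are algebraically independent, and the transcendence degree of $\cF$
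is their number plus $\dim X$.

Let $R\subseteq\Q^A_0$ be the space of those $e$ for which
$\langle e,\log z'\rangle$ is a constant plus a rational combination of basic
logarithms, and let $r=\dim R$. By Ax's theorem, $\cF(z',\log z')$ has
transcendence degree at least $n-1-r$ over $\cF$. On the other hand,
$\langle e,\log z'\rangle$ is algebraic over $\cF$ for all $e\in U+R_\R$. So
$\log z'$ contributes at most $\max(0,d-r)$, by \eqref{eq:codim}, and $z'\in H$
contributes at most $m-1$. As $n-1=m+d$, it follows that $r>d$ and that $z'$ alone
has transcendence degree at least $n-1-r$ over $\cF$.

Let $T'\subseteq G$ be the subtorus of dimension $n-1-r$ annihilated by $R$. The
characters in $R\cap\Z^A$ take values at $z'$ that are algebraic over $\cF$. Hence
$z'$ is a generic point of a coset of $T'$ over the algebraic closure of $\cF$, and
therefore
\begin{equation}\label{eq:coset}
z'\,T'\subseteq H .
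\end{equation}

There are linear maps $f_0:R\to\Q^J$ and $f_i:R\to\Q^A_0$ such that
\[
\langle e,\log z'\rangle=\langle f_0(e),\log c_J\rangle
+\sum_{i=1}^\delta\langle f_i(e),\log z^i\rangle+\text{constant}.
\]
Let $e\in U\cap R_\R$. Then $\langle e,\log(z'/c)\rangle$ is an affine function of
the basic logarithms. It is algebraic over the field generated by the affine
functions $\langle u,\log(z^i/c)\rangle$, $u\in U$, so it is a linear combination
of them and of $1$. This means that
\begin{equation}\label{eq:fi}
f_i(e)\in U\quad(1\leq i\leq\delta),\qquad
f_0(e)=\Big(e-\sum_{i=1}^\delta f_i(e)\Big)_J .
\end{equation}
The $f_i$ are defined over $\Q$ and $U$ is generic. So \eqref{eq:fi} remains true
if $U$ is replaced by any $m$-plane $U'\subset\R^A_0$ with
$\dim(U'\cap R_\R)=r-d$. Given a nonzero $e\in R$, we can take for $U'$ a general
$m$-plane through $e$. As $m<n-1$, this shows that $f_i(e)$ is a multiple of $e$.
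Hence $f_i$ is multiplication by a scalar $s_i$ for $i\geq1$, and $f_0(e)=s_0e_J$
with $s_0+\dots+s_\delta=1$. Thus there is a constant $\beta\in G$ such that
\[
z''=\beta\,c^{s_0}(z^1)^{s_1}\cdots(z^\delta)^{s_\delta}
\]
lies in $z'T'$. By \eqref{eq:coset}, $z''T'\subseteq H$.

If $s_0\neq0$, then varying one $c_a$ changes a single coordinate of $z''\in L$.
This is impossible, because the coordinates add up to zero. So $s_0=0$ and
$s_j\neq0$ for some $j\geq1$. Let $B\subseteq A$ be a maximal set of coordinates
that coincide on $T'$. Distinct characters are linearly independent, so
$\sum_{a\in B}z''_a\tilde a=0$. Thus $(z''_a)_{a\in B}$ lies in a space of
dimension $|B|-d-1$. As a function of the vector $z^j\in L$ it has rank
$\min(|B|,m)$. Therefore $B=A$, the torus $T'$ is trivial, and $z'=z''$.

Fix all the variables except $z^j$. We obtain a map $z\mapsto\beta'z^{s_j}$ from an
open subset of $L$ to $L$. So the functions $z_a^{s_j}$ on $L$ span a space of
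dimension at most $m$. In suitable linear coordinates on $L$, some $m+1$ of the
functions $z_a$ are proportional to $u_1,\dots,u_m$ and $u_1+\dots+u_m$. Then
$(u_1+\dots+u_m)^{s_j}$ is a linear combination of the $u_k^{s_j}$, and applying
$\partial^2/\partial u_1\partial u_2$ gives $s_j=1$. Now $\beta'$ is a linear
automorphism of $L$ with these $m+1$ forms as eigenvectors, so it is a scalar.
Hence $z'=z^j$.
\end{proof}

\begin{proposition}\label{prop:extra}
Let $\e>0$. For almost all $A$ and all $1\leq\delta\leq m$,
\[
\deg\cE_\delta(A)\leq C\,D^{d\delta+\e}/\lambda(A).
\]
\end{proposition}

\begin{proof}
If $m=1$ then $H$ is a point and $\cE_1(A)=0$. Let $m\geq2$. The tropicalization of
a general linear space of dimension $\delta$ lies in the union of the spaces $\R^J$
with $|J|=\delta$. So it is enough to bound, for each $J$ and general $\gamma$, the
number of intersection points of $\cE_\delta(A)$ and $W=W_{J,\gamma}$. This is at
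most the number of regular $\xi=(c,z^1,\dots,z^\delta)\in\Psi^{-1}(1)$ for which
there is $z'\in H-\{z^1,\dots,z^\delta\}$ with $\pi(z'/c)=1$.

For real $A$ and any $\gamma$, define
\[
Y=U^{\delta+1}\cap\big\{(\Theta(\xi),\theta(z'/c)):\ \xi\in X\text{ regular},\
z'\in H-\{z^1,\dots,z^\delta\}\big\},
\]
and apply the Pila--Wilkie theorem to this definable family. Call $A$
\emph{exceptional} if, for some $\gamma$, one of the resulting blocks is contained
in $Y$ and has a projection of dimension $m\delta$ to the first $\delta$ factors.
This is a definable condition on $A$.

Suppose that an exceptional $A$ has algebraically independent coordinates. The
block in question contains the graph of an analytic semialgebraic map $\rho$ from
an open subset of $U^\delta$ to $U$. By definable choice there are $\xi(y)$ and
$z'(y)$, as in the definition of $Y$, that give the point $(y,\rho(y))$. After
shrinking the open set, these functions and the logarithms involved are analytic,
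and they extend holomorphically to an open subset of $L^\delta$. The identity
$\Theta(\xi(y))=y$ shows that $y\mapsto\xi(y)$ is locally biholomorphic. So $z'$ is
a holomorphic function of $\xi$, and it satisfies the hypothesis of
Lemma~\ref{lem:ax} because $\rho$ is algebraic. Then $z'=z^j$ for some $j$, a
contradiction. Hence almost all $A$ are not exceptional.

For such an $A$, the points of $Y\cap(\Lambda^*)^{\delta+1}$ lie in $CD^\e$ blocks.
Their projections to $U^\delta$ have volume zero and belong to fixed definable
families. By Lemma~\ref{lem:lattice}, each projection contains at most
$C\|\Lambda\|^\delta/\lambda$ points of $(\Lambda^*)^\delta$. Each of these points
equals $\Theta(\xi)$ for at most $C$ regular $\xi$, and $\|\Lambda\|\leq CD^d$.
\end{proof}

A simpler version of this argument applies to each hypersurface separately.

\begin{theorem}\label{teo:few}
Let $\e>0$. For almost all $A$, every nonzero complex polynomial with support
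contained in $A$ has at most $CD^\e$ singular points in $(\C^*)^d$.
\end{theorem}

\begin{proof}
Call $z\in H$ \emph{indecomposable} if $\sum_{a\in B}z_a\tilde a\neq0$ for all
nonempty $B\subsetneq A$. Let the coordinates of $A$ be algebraically independent.
Consider a non constant holomorphic arc $z$ in $H$ such that the coordinates of
$\pr\log z$ generate a field of transcendence degree at most one. We claim that no
point of this arc is indecomposable.

Let $R\subsetneq\Q^A_0$ be the space of those $e$ for which
$\langle e,\log z\rangle$ is constant, and let $r=\dim R$. By Ax's theorem,
$\C(z,\log z)$ has transcendence degree at least $n-r$. By \eqref{eq:codim},
$\log z$ contributes at most $1+\max(0,d-r)$, and $z$ contributes at most $m-1$. So
$r>d$, and $z$ has transcendence degree at least $n-1-r$. Thus the arc is Zariski
dense in a coset of the nontrivial subtorus $T'$ annihilated by $R$, and this coset
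lies in $H$. Any maximal set $B$ of coordinates that coincide on $T'$ then gives a
vanishing subsum, as claimed.

For $c\in G$, let $Y_c\subset U$ be the set of real values of $\theta(z/c)$ at
indecomposable points $z$. By the claim and definable choice, if the coordinates of
$A$ are algebraically independent then $Y_c$ contains no block of positive
dimension, and each of its points comes from finitely many indecomposable $z$. We
argue as in Proposition~\ref{prop:extra}. For almost all $A$ and for every $c$, the
blocks given by the Pila--Wilkie theorem are points, and each comes from at most
$C$ values of $z$. So $h^{-1}(\pi(c))$ has at most $CD^{\e/2}$ indecomposable
points. For almost all $A$, the same holds for every subset of at least $d+2$
points.

Let $x$ be a singular point of $F$, and choose a minimal nonzero subsum
$\sum_{a\in\sigma}c_ax^a$ of $F$ which is singular at $x$. By item i) of
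Lemma~\ref{lem:generic}, $|\sigma|\geq d+2$. The point $(c_ax^a)_{a\in\sigma}$ is
indecomposable, and it determines $x$ up to $i(\sigma)$ choices. By item v), we may
assume that $i(\sigma)\leq D^{\e/2}$.
\end{proof}

\section{Tropical Severi varieties and the secondary fan}\label{sec:main}

We can now combine the three previous sections.

\begin{theorem}\label{teo:main}
Fix $d\geq1$ and $n\geq d+2$, and put $\eta=D^{-1/(2n)}$. For almost all $A$, the
following holds for every $1\leq\delta\leq n-d-1$.
\begin{itemize}
\item[a)] The Severi variety has degree
\[
\deg\Sev_\delta(A)=\frac{1+O(\eta)}{\delta!}\,
\MV(\underbrace{\Sigma(A),\dots,\Sigma(A)}_{\delta},
\underbrace{S,\dots,S}_{n-1-\delta}).
\]
\item[b)] Every cone $\tau$ of codimension $\delta$ of the secondary fan is
contained in $\cT(\Sev_\delta(A))$. The weight at a general point of $\tau$ is
$(1+O(\eta))\vol(\Phi_\tau)$, where $\vol(\Phi_\tau)$ is the product
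\eqref{eq:product}.
\item[c)] Let $\Gamma$ be a general translate of the standard tropical linear space
of dimension $\delta$. The points of $\Gamma\cap\cT(\Sev_\delta(A))$ outside these
cones contribute a fraction $O(\eta)$ of the degree.
\end{itemize}
\end{theorem}

\begin{proof}
Take $\e=1/(4n)$ and let $A$ satisfy Lemma~\ref{lem:generic} and
Proposition~\ref{prop:extra}. Then $D^{2\e}/\lambda\leq\eta$. The $\delta$-fold
stable self-intersection of the tropical discriminant is supported on the cones
$\tau$, with weights $\delta!\vol(\Phi_\tau)$. Degrees are computed by intersecting
with $\Gamma$ (see \cite[Sections~3.6 and~4.6]{MS} for both facts). Hence
\begin{equation}\label{eq:mu}
\mu_\delta(A)=\sum_{p}\vol(\Phi_\tau)\,\iota_J(\tau),
\end{equation}
where $p$ runs over the points at which a facet of $\Gamma$, parallel to some
$\R^J$, meets some $\tau$. Since $\deg\Delta_A\leq(d+1)\Vol(A)$, we have
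$\mu_\delta(A)\leq CD^{d\delta}$.

Fix $\tau$ and a general point $p_0\in\tau$. As
$\sum_J\iota_J(\tau)^2=\|\Lambda_\tau\|^2$, item iv) gives a set $J$ with
\begin{equation}\label{eq:large}
\vol(\Phi_\tau)\,\iota_J(\tau)\geq D^{d\delta-\e}/C .
\end{equation}
We may choose $\Gamma$ so that $p_0$ is interior to its facet parallel to $\R^J$.
Then \eqref{eq:mu} shows that $\mu_\delta(A)\geq D^{d\delta-\e}/C$. Now a) follows
from Theorem~\ref{teo:count} and Proposition~\ref{prop:extra}.

Let $w$ and $w'$ be the weights at $p_0$ of $\cT(\cS_\delta(A))$ and
$\cT(\cE_\delta(A))$. We have $w'\iota_J(\tau)\leq\deg\cE_\delta(A)$, so
$w'=O(\eta)\vol(\Phi_\tau)$ by \eqref{eq:large}. By Proposition~\ref{prop:patch}
and Lemma~\ref{lem:ratio}, each point $p$ in \eqref{eq:mu} contributes to
$\deg\cS_\delta(A)$ at least $1-CD^\e/\lambda$ times its term in that sum. In
particular $w\geq(1-O(\eta))\vol(\Phi_\tau)$. Since
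$\deg\cS_\delta(A)\leq\mu_\delta(A)$, we also get
\[
\big(w-\vol(\Phi_\tau)\big)\,\iota_J(\tau)\leq CD^\e\mu_\delta(A)/\lambda ,
\]
so $w\leq(1+O(\eta))\vol(\Phi_\tau)$ by \eqref{eq:large}. The weight of
$\cT(\Sev_\delta(A))$ at $p_0$ is $w-w'$, which is positive for large $D$. This
proves b).

Finally, for any general $\Gamma$, item b) shows that the points in \eqref{eq:mu}
contribute $(1+O(\eta))\mu_\delta(A)$ to $\deg\Sev_\delta(A)$. Together with a),
this gives c).
\end{proof}

Taking $\delta=m$ and dividing by $\Vol(A)$, as in Corollary~\ref{cor:rigid}, we
obtain the following count.

\begin{corollary}\label{cor:volume}
For almost all $A$, the polynomials with support $A$ whose singular locus consists
of $n-d-1$ independent nodes form $(1+O(\eta))\vol(\Sigma(A))$ classes up to
scaling the polynomial and the variables.
\end{corollary}

\begin{example}
Let $d=1$ and $A=\{0,a,b,c\}$, with $0<a<b<c$ and $\gcd(a,b,c)=1$. In the
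coordinates indexed by $a$ and $b$, the secondary polygon has vertices $(0,0)$,
$(c,0)$, $(b,c-a)$ and $(0,c)$, and the projection of $\Lambda$ has index $c$ in
$\Z^2$. So $\vol(\Sigma(A))=(b+c-a)/2$. For almost all exponents, this is
asymptotically the number of tetranomials with two double roots, up to scaling. Both
double roots lie over the same tropical point, because a subdivision of codimension
two has only one cell.

For $A=\{0,1,2,3\}$ the volume is $2$, but no cubic has two double roots. Here the
exponents satisfy short relations, and the cone of codimension two of the secondary
fan does not belong to the tropical Severi variety.
\end{example}

\end{document}
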